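# Cleaning Up While Moving On: Nearly Tight Bounds for Reordering Buffers on the Line

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the reordering buffer problem on the line, requests arrive online at $n$ evenly spaced points. A server must visit them all, may leave at most $k$ waiting at any time, and pays for the distance it travels. The best published deterministic bounds, due to Gamzu and Segev, are a competitive ratio of $O(\log n)$ and a lower bound of 2.154. Whether a constant ratio is possible has remained open.

We show that it is not: every deterministic algorithm has competitive ratio $\Omega(\log\log n/\log\log\log n)$ once $k\ge\log n$. We also give a deterministic algorithm that is $O(\log\log n)$-competitive for every $k$, an exponential improvement on the previous upper bound. The algorithm resembles a greedy scheme from online joint replenishment. It triggers a service when enough backlog has accumulated, and it serves some requests before they become mature. The analysis is a charging argument.

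## 1 Introduction

The *reordering buffer problem*, also called the sorting buffer problem, was introduced by Räcke, Sohler and Westermann [15]. It models a system that can reduce its switching costs by postponing a limited number of jobs. On the line it is a model of disk scheduling: the points are tracks and the server is the disk head [12].

**Problem 1 (Reordering Buffer on the Line).** We are given a finite set of *sites* in $\mathbb R$ and an integer $k\ge1$. A server starts at the site $0$. Requests arrive at sites one at a time. A request is *pending* until it is served, which requires the server to be at its site. After each arrival the server may move, and at most $k$ requests may remain pending when it stops. When the input ends, all requests must be served. The goal is to minimize the distance traveled.

Some papers count the newest request as part of the buffer, which shifts $k$ by one. We write $OPT$ for the optimal offline cost with the same $k$, and $\Delta$ for the ratio of the largest to the smallest distance between sites. For $n$ evenly spaced sites, $\Delta=n-1$. Logarithms are to base 2.

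**The gap.** For $n$ evenly spaced sites, Khandekar and Pandit [12] gave a randomized $O(\log^2n)$-competitive algorithm. Gamzu and Segev [11] gave a deterministic $O(\log n)$-competitive algorithm and a deterministic lower bound of 2.154. Englert [7] later simplified the upper bound and improved its constant. In introducing that article, van Stee asks for a constant-competitive algorithm or a proof that none exists.

### 1.1 Solution Approaches and Our Contribution

Two known obstacles stand in the way of a much better upper bound. First, deterministic algorithms that look only at the current buffer have ratio $\Omega(\log n/\log\log n)$ [12]. Second, shrinking the buffer by a constant factor can raise the optimal cost by a factor of $\Omega(\min\{k,\log n\})$ [4]. A better algorithm must therefore use history, and its analysis cannot give away a constant fraction of the buffer.

Our first result answers the question above for deterministic algorithms.

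**Theorem 2.** *Let $m=\min\{k,\log n\}$. On $n$ evenly spaced sites, every deterministic algorithm has competitive ratio $\Omega(\log m/\log\log m)$, even if an additive constant is allowed.*

Our second result shows that the dependence on $n$ is nearly the right one.

**Theorem 3.** *For every $k$ and every set of sites on the line, there is a deterministic $O(\log\log(\Delta+3))$-competitive algorithm. In particular, there is an $O(\log\log n)$-competitive algorithm for $n$ evenly spaced sites.*

Our algorithm for Theorem 3 resembles the joint replenishment algorithm of Moseley, Niaparast and Ravi [14]. Theirs triggers a service when the accumulated backlog pays for it. It then spends a comparable amount preemptively, on items that are not yet mature and on requests that are not yet due.

Our problem has no backlog costs, so we create them with a virtual clock that runs only when the buffer overflows. The items are intervals at geometrically increasing distances from the server. As the server moves, the intervals behind it become more expensive, so we serve them prematurely. Doing this at every distance scale could cost a factor of $\log n$. We avoid that loss by letting each premature service book one further trip of comparable cost, for which small groups of requests may wait.

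Several other ingredients come from earlier work. The trigger rule goes back to TCP acknowledgment [6]. Letting buffered requests accumulate virtual payments, and comparing the online and offline buffers at an overflow, is standard for reordering buffers [2, 9, 10]. Geometric partitions around the server appear in [11], and with backlog triggers in [5]. Our lower bound borrows from Adamaszek et al. [1] the idea of answering each service with a larger batch at the same point. We combine it with a stack of exponentially spaced sites.

We prove Theorem 2 in the next section and Theorem 3 in the one after it.

### 1.2 Related Work

**Uniform and star metrics.** On uniform metrics the deterministic ratio lies between $\Omega(\sqrt{\log k/\log\log k})$ and $O(\sqrt{\log k})$ [1], and the randomized ratio is $\Theta(\log\log k)$ [1, 3]. On weighted stars there is a deterministic $O(\log k/\log\log k)$-competitive algorithm [2].

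**Trees and general metrics.** Englert, Räcke and Westermann [9] gave the first polylogarithmic ratio for general metrics. Englert and Räcke [8] obtained $O(\log D+\log k)$ on trees of hop-diameter $D$. Kohler and Räcke [13] obtained $O(\log\Delta+\min\{\log n,\log k\})$ on all metrics. On evenly spaced lines these bounds do not improve on $O(\log n)$.

## 2 Warm Up: The Lower Bound

Fix an integer $R\ge2$, and let $B=2R+1$ and $\Lambda=4B^R$. Assume that $k\ge2B^R$ and that the sites are $0,1,\dots,n-1$ with $n>R^\Lambda$. We prove a lower bound of $R/8$.

Let $u=\lfloor k/(2B^R)\rfloor$, so that $2uB^R\le k<u\Lambda$. For $1\le j\le\Lambda$, we call the site $R^j$ *position $j$*.

### 2.1 Construction

A *batch* of rank $r\in\{0,\dots,R-1\}$ consists of $uB^r$ requests at one position. The adversary keeps a stack of batches that occupy consecutive positions $\Lambda,\Lambda-1,\dots$, with position $\Lambda$ at the bottom. Pushing a batch releases its requests. The *mass* of the stack is its total number of requests.

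Initially the stack is empty, $j=\Lambda$ and $r=0$. Each round has three steps.

1. Push a batch of rank $r$ at position $j$. While the mass is at most $k$, push batches of rank $0$ at positions $j-1,j-2,\dots$.
2. Release $k+1$ requests at $0$.
3. Redefine $j$ as the largest position that the online server was at or beyond during this round. We call it the *reach* of the round. Pop all batches at positions up to $j$. If the batch popped at $j$ had rank $r'$, set $r=(r'+1)\bmod R$. If $r=0$, we say the round *wraps*.

Step 1 does not run out of positions, because $u\Lambda>k$. To see that Step 3 is well defined, note that by induction the batches kept on the stack are entirely unserved. Since the mass exceeds $k$, the server must reach the top batch during the round. So the reach exists and is an occupied position, and the mass left after Step 3 is at most $k$.

### 2.2 Analysis

Let $A$ be the sum of $R^j$ over all rounds, where $j$ is the reach. In each round the online server visits both $0$ and $R^j$, so it pays at least $A$.

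The *color* of a batch is the number of batches of the same rank below it on the stack, modulo $R$. For each color $\chi$ we define an offline strategy $\mathrm{OFF}_\chi$. It rests at $0$ and makes the following round trips.

- After a round with reach $j$, it travels to $R^{j-1}$, or to $R^j$ if the round wraps. It serves everything on the way.
- It travels to each batch of color $\chi$ and serves the requests as they arrive.

**Lemma 4.** *$\mathrm{OFF}_\chi$ never leaves more than $k$ requests pending.*

*Proof.* It suffices to check the end of Step 1, when the mass is $M\le k+uB^{R-1}$. Unoccupied positions have no pending requests, since they were just cleared or have never been used. Likewise, a position has no pending requests just before a batch of rank $0$ is pushed there. So at a position holding a batch of rank $r$, the pending requests from earlier batches number at most $u\sum_{i<r}B^i\le uB^r/(2R)$. In total there are at most $M/(2R)$ of these.

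Suppose the stack has $n_r$ batches of rank $r$. At least $n_r/R-1$ of them have color $\chi$. Hence the batches of color $\chi$ have mass at least $M/R-uB^R/(2R)$, and all of them have been served. The number of pending requests is therefore at most
$$
M-\frac{M}{2R}+\frac{uB^R}{2R}\;\le\;k-\frac{k}{2R}+uB^{R-1}+\frac{uB^R}{2R}\;\le\;k-\frac{k-2uB^R}{2R}\;\le\;k.\qquad\square
$$

**Lemma 5.** *For some $\chi$, the cost of $\mathrm{OFF}_\chi$ is at most $8A/R+3R^\Lambda$.*

*Proof.* The trips to $R^{j-1}$ cost at most $2A/R$. A wrap at position $j$ requires $R$ rounds with reach $j$, one for each rank, and different wraps use different rounds. So the wraps also cost at most $2A/R$.

Round trips to all the batches pushed after a round with reach $j$ cost at most $4R^j$. Summed over all colors, the trips to batches thus cost at most $4(A+R^\Lambda)$. Some color pays at most a $1/R$ fraction of this. Serving the remaining requests at the end costs at most $R^\Lambda$. $\square$

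*Proof of Theorem 2.* As the number of rounds grows, $A$ tends to infinity. Lemmas 4 and 5 then give a ratio of at least $R/8$. The conditions $k\ge2B^R$ and $\log n>4B^R\log R$ allow $R=\Omega(\log m/\log\log m)$. $\square$

## 3 An $O(\log\log n)$-Competitive Algorithm

Scale distances so that the closest two sites are at distance 8. Set
$$
K=k+1,\qquad L=\max\{24,\lceil\log\Delta\rceil+3\},\qquad b=K/L^3,\qquad\eta=2^{-13}.
$$
The number $b$ need not be an integer. We use one more parameter $\varepsilon\le1/2$, which is set to $\Theta(1/\log L)$ in Section 3.7. All constants hidden in $O(\cdot)$ are absolute. In particular, they do not depend on $\varepsilon$.

We allow the server to stop between sites. Skipping these stops can only lower its cost.

### 3.1 Algorithm

We describe the parts of the algorithm first and then put them together.

**The Home.** The algorithm maintains a point $p$, called the *home*, which starts at $0$ and moves continuously. Between trips the server rests at $\pi(p)$. Here $\pi$ maps $[x-2,x+2]$ to $x$ for every site $x$ and is linear in between. Thus $\pi$ is 2-Lipschitz and $|\pi(p)-p|\le2$. A request that arrives within distance 2 of the home is served at no cost.

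**Epochs and Zones.** The *scales* are $s=1,2,4,\dots,2^{L-1}$. The *center* of scale $s$ is the multiple of $\eta s$ that the home visited most recently. A change of the center is a *step*, to the left or to the right. The steps divide time into *epochs* of scale $s$.

A step at scale $s$ is also a step in the same direction at every smaller scale, so the epochs are nested. An epoch with scale $s$ and center $c$ has two *zones*,
$$
[c-3s,\;c-s]\qquad\text{and}\qquad[c+s,\;c+3s].
$$
Zones of different epochs are regarded as different objects. During its epoch, every point of a zone is at distance between $(1-\eta)s$ and $(3+\eta)s$ from the home.

**Triggering a Service.** Each pending request is either *active* or *deferred*. A virtual clock $\tau$ advances only while $K$ requests are pending. The *age* of an active request in a current zone is the clock time since its arrival or since the start of the zone's epoch, whichever is later. The *backlog* of a zone is the total age of its active requests. A zone is *mature* when its backlog equals its scale.

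**Serving Requests Prematurely.** When the home steps away from a zone, the zone's active requests are served or deferred. Each scale has a *list* of deferred groups of requests, which may be used only during a *booked* epoch. To *flush* a list is to serve all its requests in one round trip and empty it.

> **Algorithm 1.** When a request arrives within distance 2 of $p$, serve it. Otherwise make it active. If $K$ requests are now pending, do the following.
>
> - **Backlog Phase.** Advance $\tau$ until some zone $Z$ is mature, and let $s$ be its scale. *Trigger* a round trip that serves all active requests between $p$ and the far end of $Z$.
>
> - **Moving Phase.** Move $p$ by $\varepsilon s$ toward $Z$. Whenever some epochs end during this move, pause and run the next two phases. The ending epochs count as current until these phases are over.
>
> - **Premature Phase.** Go through the ending epochs in increasing order of scale. For one of scale $s'$, let $G$ be the set of active requests in its zone on the side opposite to the motion. If $G$ is nonempty, call it a *group* of scale $s'$ and handle it as follows.
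>   - If the current epoch of some scale $S\ge s'$ is booked and $|G|\le bs'/S$, defer $G$ to the list of one such $S$. If the scales of the groups on that list now sum to at least $LS$, flush the list.
>   - Otherwise serve $G$ by a round trip, and book the next epoch of scale $s'$.
>
> - **Flush Phase.** For each ending epoch that is booked, flush the list of its scale.
>
> When the input ends, serve all pending requests.

We regard a request as pending until one of these rules serves it, even if the server passes its site earlier.

**Lemma 6.** *The following hold.*

1. *At most $2K/L$ requests are deferred at any time.*
2. *Every active request is at distance more than 2 from the home and lies in some current zone.*
3. *An epoch that starts with a step to the right starts with no active request in its left zone. The symmetric statement holds for a step to the left.*
4. *A trigger or a group of scale $s$ lowers the total backlog of all zones by at most $4s$.*

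*Proof.* (1) The list of scale $S$ holds at most $(b/S)(L+1)S\le2bL$ requests, and there are $L$ lists.

(2) After a trigger of scale $s$, the active requests on that side are farther than $(3-\eta)s$ from the home. The home then moves by at most $s/2$, so they stay farther than 2. The home never leaves the convex hull of the sites. Hence the distance of an active request lies in $(1.25s,2.5s]$ for some scale $s$, and the request is in a zone of that scale.

(3) Let $s$ be the scale. The old left zone is emptied in the Premature Phase. The rest of the new left zone is at distance between $s$ and $(1+\eta)s$ from the home. If $s=1$, it has no active request by (2). If $s>1$, it lies in the ending left zone of scale $s/2$, which is also emptied.

(4) The removed requests lie on one side of the home, within distance $(3+\eta)s$. So only zones on that side with scale at most $2s$ are affected. The backlog of a zone never exceeds its scale. $\square$

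By (1) and (2), the Backlog Phase always ends and serves at least one request. So the algorithm is feasible.

### 3.2 Notation

Fix an optimal solution, which we also call $OPT$. We may assume that it moves continuously and serves each request the first time its server is at the request's site.

We place both executions on one timeline. After each arrival, $OPT$ moves first and the algorithm acts second. The algorithm's round trips are instantaneous. The timeline ends after $OPT$ has served all requests, just before the algorithm's final trip.

Let $o(t)$ be the position of $OPT$'s server, and let $\gamma(t)=o(t)-p(t)$ be the *gap*. We take $p$, $o$ and $\tau$ to be continuous and piecewise linear, with only one of them changing at a time. Let $\tau^*$ be the final value of the clock.

A request is *overdue* if $OPT$ has served it and the algorithm has not. It is *early* in the opposite case. A zone is *late* if at some time in its epoch it contains at least $b$ overdue active requests. We use the following totals:

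- $T$ is the sum of the scales of the triggers.
- $U$ is the sum of the scales of the groups that are served rather than deferred.
- $E$ is the sum of the scales of the late zones.
- $P=\varepsilon T+OPT$ is the total distance moved by $p$ and $o$.

Every request is always within distance $P$ of the home. So zones of scale above $2P$ are empty, and we ignore these scales from now on. The home moves at least $\eta s$ in a completed epoch of scale $s$. Therefore
$$
\text{the completed epochs of any one scale have total scale at most }P/\eta.\tag{1}
$$

**Lemma 7.** *The cost of Algorithm 1 is $O(T+U+P)$.*

*Proof.* Following the home costs at most $2\varepsilon T$, and the final trip costs $O(P)$. A trigger or served group of scale $s$ costs $O(s)$.

The requests on the list of scale $S$ were deferred in the current epoch of that scale. They are within distance $4S$ of the home, so a flush costs $O(S)$. Each booked epoch is due to a served group of the same scale, so the Flush Phases cost $O(U)$. Every other flush removes groups of total scale at least $LS$. By (1), all groups together have total scale $O(LP)$, so these flushes cost $O(P)$. $\square$

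### 3.3 Challenges and a High-Level Description of the Analysis

Applying (1) to each scale separately loses a factor of $L$. Most of the analysis is devoted to replacing this factor by $\log L$.

An epoch is easy to pay for if the home turns around at its scale, or if the gap is comparable to its scale. Such epochs have total scale $O(P)$. The remaining epochs form *blocks*. Within a block, the home moves steadily in one direction and $OPT$ stays out of the zones. The groups left behind must then fit into $OPT$'s buffer, and the overdue requests ahead must fit into ours. This bounds $U$ and $E$ by $O(P\log L)$.

It then remains to bound $T$. A trigger that moves the home toward $OPT$ is paid for by the decrease of the gap. For the other triggers, we ask when $OPT$ serves the same requests. If it does so much later, they are early for a long time. This is limited, because early requests never outnumber overdue ones while the clock runs. If it does so before or soon after the trigger, we find a movement of $p$ or $o$ to charge.

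We need one standard fact about total variation. Let $h$ be a continuous piecewise linear function. A time $t$ is a *valley* of $h$ with depth at least $d>0$ if, for some $t_-<t<t_+$, it is the first minimizer of $h$ on $[t_-,t_+]$ and $h(t_-),h(t_+)\ge h(t)+d$.

**Lemma 8.** *The depths of the valleys of $h$ sum to at most the upward variation of $h$.*

The proofs of Lemmas 8 and 9 are in Appendix A.

### 3.4 Regular Epochs and Blocks

For the analysis only, we also define centers and steps at scale $1/2$. The *window* $W(J)$ of an epoch $J$ is the closed time interval formed by $J$ and the two epochs of the same scale on each side of it. An epoch $J$ of scale $s$ is *regular* if these five epochs exist and are completed, and

- **(R1)** all steps of scale $s/2$ in $W(J)$ have the same direction, and
- **(R2)** $|\gamma(t)|\notin[\eta s/2,\,4s]$ for all $t\in W(J)$.

The nested epochs form a forest. Delete the irregular epochs, and call each remaining component a *block*. The *size* of a block is the scale of its root.

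**Lemma 9.** *The scales of the irregular epochs sum to $O(P)$. The sizes of the blocks also sum to $O(P)$.*

By (R1), all epochs of a block have the same direction. By symmetry, we always take it to be to the right.

Assign to an epoch with center $c$ and scale $s$ the interval $I=[c,c+\eta s)$. A regular epoch of scale $s>1$ has exactly two children, and their intervals are the two halves of $I$ in time order. So the epochs of a block of size $g$ have distinct dyadic subintervals of the root's interval. In particular, the block has at most $g/s$ epochs of scale $s$. Two of these with adjacent intervals are consecutive in time.

**Lemma 10.** *Let $J$ be an epoch in a block with root $J^*$.*

1. *From the start of $J$ to the end of $J^*$, $OPT$ does not visit the left zone of $J$.*
2. *From the start of $J^*$ to the end of $J$, $OPT$ does not visit the right zone of $J$.*

*Proof.* Let $J=J_0\subset J_1\subset\dots\subset J_r=J^*$ be the path to the root, with scales $s_0,\dots,s_r$. Fix a time $t_0\in J$. Suppose that $o(t)=x$ violates one of the claims, and let $i$ be the smallest index with $t\in W(J_i)$. Then
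$$
|\gamma(t)|\le|x-p(t_0)|+|p(t_0)-p(t)|\le(3+\eta)s_0+4\eta s_i\le4s_i.
$$
We show that $|\gamma(t)|\ge\eta s_i/2$, which contradicts (R2) for $J_i$.

Suppose $i=0$. By (R1), the center of scale $s_0$ at time $t$ is no closer to $x$ than the center of $J$. Hence $|\gamma(t)|\ge(1-\eta)s_0$.

Suppose $i>0$. Let $c$ be the center of $J_{i-1}$ and let $s=s_{i-1}$. By (R1) for $J_i$, all steps of scale $s$ between $J_{i-1}$ and time $t$ go to the right. There are at least three of them, since $t\notin W(J_{i-1})$.

- In claim (1), $t$ is after $W(J_{i-1})$. So $p(t)\ge c+2\eta s$, while $x<p(t_0)\le c+\eta s$.
- In claim (2), $t$ is before $W(J_{i-1})$. So $p(t)\le c-2\eta s$, while $x>p(t_0)\ge c-\eta s$.

In both cases $|\gamma(t)|\ge\eta s=\eta s_i/2$. $\square$

### 3.5 Premature Services and Overdue Requests

**Lemma 11.** $U=O(P\log L)$.

*Proof.* Each epoch produces at most one group. By Lemma 9, it suffices to show that the served groups of a block of size $g$ have total scale $O(g\log L)$.

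A group of the block lies in the left zone of its epoch. By Lemma 6(3), its requests arrived during that epoch. By Lemma 10(1), they are still pending for $OPT$ when the root ends. So the groups of the block contain at most $K$ requests in total. We split the served groups into three types.

*Groups of scale $s>g/L^3$.* There are $O(\log L)$ such scales, and each contributes at most $g$.

*Groups with $|G|>Ks/g$.* Their scales sum to at most $(g/K)\sum|G|\le g$.

*The remaining groups.* Let $\mathcal F$ be the family of intervals of their epochs. Take $I\in\mathcal F$, belonging to an epoch of scale $s$. Let $I^+$ be the adjacent interval of the same length on its right.

We claim that $I^+$ contains no member of $\mathcal F$. Otherwise $I^+$ is the interval of the next epoch of scale $s$, which was booked when the group of $I$ was served. The group $G'$ of that member, of scale $s'\le s$, satisfies
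$$
|G'|\le Ks'/g\le bs'/s,
$$
because $s\le g/L^3$. So $G'$ would have been deferred, a contradiction.

The members of $\mathcal F$ that end at the right end of the root's interval have distinct lengths, which sum to at most $2\eta g$. For any other $I\in\mathcal F$, let $M\supseteq I^+$ be the maximal dyadic subinterval of the root's interval that contains no member of $\mathcal F$. Then $I$ ends where $M$ starts, and $|I|\le|M|$. So the intervals $I$ with the same $M$ have total length at most $2|M|$. The intervals $M$ are disjoint. Hence $\sum_{I\in\mathcal F}|I|\le4\eta g$, and these groups have total scale at most $4g$. $\square$

**Lemma 12.** $E=O(P\log L)$.

*Proof.* By Lemma 9, it again suffices to consider one block of size $g$. By Lemmas 6(3) and 10(1), its left zones contain no overdue active request.

By Lemma 10(2), an overdue request in one of its right zones was served by $OPT$ before the root started. It was therefore pending for the algorithm at that time, so there are at most $K$ such requests. The block's epochs of a given scale have distinct centers, so each request lies in at most $3/\eta$ of their right zones.

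The number of late zones of scale $s$ is thus at most
$$
\min\{g/s,\;3K/(\eta b)\}=\min\{g/s,\;3L^3/\eta\}.
$$
Multiplying by $s$ and summing over $s\le g$ gives $O(g\log L)$. $\square$

**Lemma 13.** $K\tau^*\le8T+O(LP)$.

*Proof.* While the clock runs, at least $K/2$ requests are active, so the total backlog grows at rate at least $K/2$. By Lemma 6(4) and (1), triggers remove at most $4T$ backlog and groups remove $O(LP)$. A zone's backlog at the end of its epoch is at most its scale. These amounts sum to $O(LP)$ for completed epochs and to $O(P)$ for unfinished ones. $\square$

Let $X$ be the integral of the number of early requests with respect to the clock.

**Lemma 14.** $X\le5T+O(P\log L)$.

*Proof.* While the clock runs, the algorithm has $K$ pending requests and $OPT$ has at most $k$. So there are more overdue requests than early ones, and it suffices to bound the integral of the number of overdue requests.

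At any time, at most $2K/L$ overdue requests are deferred. Assign each active overdue request to a current zone $Z$ that contains it, and let $s$ be the scale of $Z$. There are three cases.

- *The request is served by a trigger or in a served group before the epoch of $Z$ ends.* Its time in $Z$ is part of the backlog removed then. By Lemma 6(4), this case contributes at most $4T+4U$ in total.

- *The request is deferred before the epoch of $Z$ ends.* Its group has scale $s/2$, because zones of smaller scale do not meet $Z$, and a step of scale at least $s$ ends the epoch. The center of scale $s/2$ takes at most three values during the epoch. For each value, only the next group on the side of $Z$ can contain requests that are active now. A deferred group has at most $b$ requests. So at any time this case covers at most $3b$ requests per zone.

- *The request is still active when the epoch of $Z$, or the timeline, ends.* If $Z$ is not late, there are fewer than $b$ such requests. If $Z$ is late, their total time in $Z$ is at most its final backlog, which is at most $s$. So late zones contribute at most $E$.

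There are $2L$ current zones. Therefore
$$
X\le4T+4U+E+\Big(\frac{2K}{L}+8Lb\Big)\tau^*\le4T+4U+E+\frac3L\,K\tau^*.
$$
The claim follows from Lemmas 11, 12 and 13, together with $L\ge24$. $\square$

### 3.6 The Cost of the Triggers

A trigger of scale $s$ in a right zone is *inward* if $\gamma\ge s/2$ at that time. In a left zone it is inward if $\gamma\le-s/2$. All other triggers are *outward*. Let $T_{\rm in}$ and $T_{\rm out}$ be the total scales of the two kinds.

The move after an inward trigger lowers $|\gamma|$ by $\varepsilon s$. The move after an outward trigger raises it by at most $\varepsilon s$. Since $\gamma$ starts at $0$, we get $\varepsilon T_{\rm in}\le\varepsilon T_{\rm out}+OPT$, and so
$$
T\le2T_{\rm out}+OPT/\varepsilon.\tag{2}
$$

Consider an outward trigger at time $t$ in a zone $Z$ of scale $s$. Let $a_q$ be the age of the active request $q$ in $Z$, so that $\sum_qa_q=s$. Let $\ell$ be the clock time since the previous trigger in $Z$, or since the start of its epoch if there was none. Then $a_q\le\ell$ for all $q$.

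We give the trigger the first of the following types that applies.

- **Slow:** $\ell\ge s/(4b)$.
- **Late:** $Z$ contains at least $b$ overdue active requests.
- **Timely:** some $q$ with $a_q\ge s/(4K)$ is served by $OPT$ at a time $\sigma>t$ with $\tau(\sigma)-\tau(t)\le128a_q$.
- **Early:** none of the above.

**Lemma 15.** *The slow, late and early triggers have total scale at most $T/4+O(P\log L)$.*

*Proof.* A slow trigger has $s\le4b\ell$. For a fixed scale and side, the clock intervals that define $\ell$ are disjoint. By Lemma 13, the slow triggers therefore have total scale at most
$$
8Lb\,\tau^*=8K\tau^*/L^2\le T/8+O(P).
$$

The late triggers that are the first trigger in their zone have total scale at most $E$. Consider any other late trigger, say in a right zone. Its overdue requests arrived after the previous trigger in that zone, so $OPT$ visited the zone between the two triggers. At that visit $\gamma\ge3s/4$, and now $\gamma<s/2$. So the gap has crossed the range $[s/2,3s/4]$. These crossings are disjoint in time for a fixed scale and side, and different scales and sides use disjoint ranges. The gap has total variation at most $P$, so these triggers have total scale at most $4P$.

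In an early trigger, the requests with $a_q<s/(4K)$ have total age at most $s/4$. The overdue requests have total age at most $b\ell\le s/4$. The others thus have total age at least $s/2$, and each of them stays early for more than $128a_q$ units of clock time. The trigger therefore contributes at least $64s$ to $X$. By Lemma 14, the early triggers have total scale at most $X/64\le T/8+O(P\log L)$.

Adding the three bounds and using Lemma 12 proves the claim. $\square$

**Lemma 16.** *The timely triggers have total scale $O(P\log L)$.*

*Proof.* For each timely trigger, fix $q$ and $\sigma$ as in the definition. The trigger is not slow, so $s/(4K)\le a_q<s/(4b)$. Its *class* is the integer $j\in[0,3\log L]$ with
$$
\alpha\le a_q<2\alpha,\qquad\text{where }\alpha=2^js/(4K).
$$
By symmetry, it suffices to show that the triggers of one class in right zones have total scale $O(P)$.

We use two facts. First, $\tau(\sigma)-\tau(t)\le256\alpha$. Second, two of these triggers with the same scale are at least $\alpha$ apart on the clock, because $a_q\le\ell$. Let $c$ be the center of the trigger's epoch.

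*Case 1: $|p-c|\le s/4$ throughout $[t,\sigma]$.* We have $\gamma(t)<s/2$ and $\gamma(\sigma)\ge3s/4$. Charge the trigger to the first time after $t$ at which $\gamma=3s/4$. By the two facts, each such time is charged by at most 257 triggers. For a fixed scale, distinct charged times end disjoint crossings of $[s/2,3s/4]$ by the gap. These ranges are disjoint for different scales, so this case contributes $O(P)$.

*Case 2: $\zeta(p(t_+)-c)>s/4$ for some $t_+\in(t,\sigma]$ and some sign $\zeta\in\{-1,1\}$.* Let $v=s/(2048\alpha)=K/2^{j+9}$, which depends only on the class. Define
$$
h(y)=\zeta\,p(y)-v\,\tau(y),\qquad h_0=\zeta c-v\,\tau(t).
$$
Let $t_-$ be the last time with $\tau(t_-)=\tau(t)-\alpha$. It lies in the trigger's epoch, since $a_q\ge\alpha$. Using $v\alpha=4\eta s$, we get
$$
h(t_-)\ge h_0+3\eta s,\qquad h(t)\le h_0+\eta s,\qquad h(t_+)\ge h_0+\frac s4-256\,v\alpha=h_0+\frac s8.
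$$
So the first minimizer of $h$ on $[t_-,t_+]$ is a valley of depth at least $2\eta s$. Charge the trigger to this valley.

The valley is within clock distance $256\alpha$ of $t$, so it is charged by $O(1)$ triggers of each scale. A valley of depth $d$ is charged only by scales $s\le d/(2\eta)$, so its total charge is $O(d)$. The clock never decreases, so $h$ has upward variation at most $P$. By Lemma 8, each sign $\zeta$ contributes $O(P)$. $\square$

### 3.7 Proof of Theorem 3

By Lemmas 15 and 16, there is an absolute constant $C\ge1$ such that $T_{\rm out}\le T/4+CP\log L$. Substituting into (2) and rearranging gives
$$
T\le4CP\log L+2\,OPT/\varepsilon.
$$
Set $\varepsilon=1/(8C\log L)$. Since $P=\varepsilon T+OPT$, we obtain
$$
T\le T/2+20C\log L\cdot OPT.
$$
Hence $T\le40C\log L\cdot OPT$ and $P\le6\,OPT$. By Lemmas 7 and 11, the algorithm pays $O(\log L)\cdot OPT$. Finally, $\log L=O(\log\log(\Delta+3))$. $\square$

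## 4 Conclusion

For $k\ge\log n$, the deterministic competitive ratio of the reordering buffer problem on $n$ evenly spaced sites lies between $\Omega(\log\log n/\log\log\log n)$ and $O(\log\log n)$. In particular, it is not constant.

Two questions remain. The first is to close the gap of $\log\log\log n$ between the bounds. The second concerns randomization. Our adversary reacts to the online server, so Theorem 2 does not rule out a constant ratio against an oblivious adversary.

## A Omitted Proofs

*Proof of Lemma 8.* Let $t$ be a valley of depth $d$, and let $h(t)<y<h(t)+d$. The component of $\{h<y\}$ that contains $t$ lies inside $(t_-,t_+)$, so $t$ is its first minimizer. Thus, for a fixed $y$, different valleys have different components. Each component ends at a time when $h$ rises to $y$. The integral over $y$ of the number of such times is the upward variation of $h$. $\square$

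*Proof of Lemma 9.* An epoch can be irregular for three reasons.

*Its window is incomplete.* This applies to at most five epochs of each scale. All scales are at most $2P$, so the total is $O(P)$.

*(R1) fails.* Let $s$ be the scale. The window contains a *reversal* of scale $s'=s/2$, meaning an epoch whose starting and ending steps have opposite directions. Each reversal lies in at most five windows.

Consider a reversal with center $c$ that starts with a step to the left. The home is at $c+\eta s'$ at the start of the previous epoch, and it stays above $c$ until the reversal starts. It is at $c+\eta s'$ again when the reversal ends. So the reversal contains a valley of $p$ of depth at least $\eta s'$. Reversals of the same scale give distinct valleys, so a valley of depth $d$ accounts for reversals of total scale at most $2d/\eta$. The other reversals give valleys of $-p$ in the same way. By Lemma 8, the total is $O(P)$.

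*(R2) fails.* One of the five completed epochs in the window contains a time $t$ with $|\gamma(t)|\in[\eta s/2,4s]$. The home moves at least $\eta s$ in that epoch. So the epoch has a subinterval containing $t$ in which $p$ and $o$ together move exactly $\eta s/4$. Throughout this subinterval, $|\gamma|\in[\eta s/4,5s]$.

Subintervals from different epochs of one scale are disjoint. Each value of $|\gamma|$ lies in the range $[\eta s/4,5s]$ for only $O(1)$ scales. So every movement is charged $O(1)$ times, and the total is $O(P)$.

It remains to bound the sizes of the blocks. Roots of the largest scale have total scale at most $P/\eta$, by (1). Any other root has an irregular parent, say with scale $2s$ and center $c$. During the parent's epoch, the center of scale $s$ stays in $\{c-\eta s,\,c,\,c+\eta s\}$. A regular child and the two epochs after it end with three steps in the same direction, so the parent ends no later than the third of these steps. Hence only the last three children of an epoch can be regular. The sizes of these blocks therefore sum to at most $3/2$ times the total scale of the irregular epochs. $\square$
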